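\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\KK}{{\mathcal K}}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[The point scheme of a quantum $\PP^3$]{The Point Scheme of an Arbitrary\\ Quadratic Quantum $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the relations of any quadratic regular algebra of global dimension four on four generators cut out the graph of an automorphism of a subscheme of $\PP^3$. We also prove that a product of two nonzero elements of degree one in such an algebra is never zero. These facts were known under hypotheses that are themselves conjectural; here only regularity is assumed. As a consequence, every point module has a linear resolution, and the algebra is a noetherian domain if its point scheme contains a surface.
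\end{abstract}

\section*{Introduction}

The regular algebras of global dimension three were classified by M.~Artin and W.~Schelter in \cite{AS} and by M.~Artin, J.~Tate and M.~Van den Bergh in \cite{ATV1,ATV2}. In the quadratic case, the first geometric step is to deduce from regularity that the defining relations cut out the graph of an automorphism of a subscheme of $\PP^2$, the point scheme. That the algebra is a noetherian domain is proved afterwards, using this geometry. The same automorphism is the starting point of \cite{NVZ}, where M.~Nafari, M.~Vancliff and J.~Zhang relate most of these algebras to graded skew Clifford algebras and ask for a counterpart in global dimension four.

In global dimension four, the implication has so far run the other way. In \cite{VVW} and \cite{SV}, the automorphism is obtained for algebras that are assumed to be noetherian, Auslander-regular and Cohen--Macaulay. Whether regularity implies these properties, or implies that the algebra is a domain, is a long-standing problem (see \cite{R}). Work on the classification therefore assumes some of them. For instance, the recent classification by C.~Ingalls in \cite{I} is restricted to domains, in part so that monomial relations may be discarded.

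In this article, we show that the first geometric step needs no such assumption. Let $A$ be any quadratic regular algebra of global dimension four on four generators. We prove that its relations cut out the graph of an automorphism of a subscheme of $\PP^3$ (Theorem~\ref{main}), and that none of its relations is a product of two linear forms (Theorem~\ref{rankone}). Consequences are given in Corollary~\ref{points} and Corollary~\ref{surface}. We fall short of proving that $A$ is always a noetherian domain, and we do not classify these algebras.

The proof studies the ways in which a sequence of points might fail to continue uniquely. The tools are set up in Section~\ref{Sec1}: an estimate in the style of Golod and Shafarevich \cite{GS}, and a concatenation argument in the style of Ufnarovskii's growth criterion \cite{U}. A point at which sequences branch in both directions is ruled out in Section~\ref{Sec2}; a forward branching followed closely by a backward one in Section~\ref{Sec3}; and the one remaining configuration in Section~\ref{Sec4}. Relations of rank one are treated in Section~\ref{Sec5}.

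\section{Paths on a Quantum $\PP^3$}\label{Sec1}

In this section, we translate sequences of points into the language of the Koszul dual and derive the estimates used later. The field $\kk$ is algebraically closed and of any characteristic. By a \emph{quantum $\PP^3$} we mean a quadratic algebra $A=T(V)/\langle R\rangle$, with $\dim V=4$, that is regular of global dimension four in the sense of \cite{AS}. Thus $A$ has global dimension four, has polynomial growth and satisfies the Gorenstein condition. We fix such an algebra $A$. Modules are graded right modules.

The Gorenstein symmetry forces the minimal resolution of $\kk$ to be linear, so $A$ is Koszul. Polynomial growth then gives $\dim R=6$ and
\[
a_n:=\dim A_n=\binom{n+3}{3}=1,\ 4,\ 10,\ 20,\ 35,\ 56,\ \ldots
\]
(see \cite[Proposition 3.1.1]{I}). The Koszul dual $\Lambda=T(V^*)/\langle R^\perp\rangle$ has Hilbert series $(1+t)^4$. It is a Frobenius algebra by \cite{Sm}; that is, the products $\Lambda_i\times\Lambda_{4-i}\to\Lambda_4\cong\kk$ are perfect pairings. We write $W_i=\Lambda_i^*\subset V^{\otimes i}$, so that $W_2=R$ and $W_5=0$.

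\begin{defn}
A \emph{point} is an element of $\PP^3=\PP(V^*)$, represented by a nonzero $p\in\Lambda_1$. We set
\[
p^+=\{q\in\Lambda_1: pq=0\},\qquad p^-=\{q\in\Lambda_1: qp=0\},
\]
\[
f(p)=\dim p^+,\qquad b(p)=\dim p^-.
\]
The points in $p^+$ are the \emph{successors} of $p$, and those in $p^-$ are its \emph{predecessors}. We call $p$ a \emph{fork} if $f(p)\ge2$, and a \emph{merge} if $b(p)\ge2$. A \emph{path of length $m$} is a sequence of points $p_0,\ldots,p_m$ with $p_jp_{j+1}=0$ for all $j$. A \emph{bridge} is a path that starts at a fork and ends at a merge.
\end{defn}

The equation $pq=0$ says that $R$ vanishes at $(p,q)$. Our first goal is to prove that there are no forks and no merges. The opposite algebra of $A$ is again a quantum $\PP^3$, and passing to it reverses paths and exchanges forks with merges. Hence each statement below has a \emph{mirror image}, which we use freely.

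\begin{lemma}\label{edge}
For every point $p$, we have $\dim p\Lambda_1=4-f(p)\ge1$ and $\dim p\Lambda_2=4-b(p)\ge1$. If $pq=0$, then $q\Lambda_1$ lies in the kernel of $p\,\cdot:\Lambda_2\to\Lambda_3$, which has dimension $2+b(p)$. In particular,
\[
b(p)+f(q)\ge2.
\]
\end{lemma}
\begin{proof}
For $c\in\Lambda_1$, we have $cp\Lambda_2=0$ if and only if $cp=0$. So $p^-$ is the annihilator of $p\Lambda_2$ under the pairing $\Lambda_1\times\Lambda_3\to\Lambda_4$. Since $p\Lambda_3\ne0$, both $p\Lambda_1$ and $p\Lambda_2$ are nonzero. The rest follows from $\dim\Lambda_2=6$.
\end{proof}

Let $\Pi_n=A_n^*\subset(V^*)^{\otimes n}$. It consists of the tensors that become zero when any two adjacent factors are multiplied in $\Lambda$. For subspaces $U,U'\subset V^*$, let $\Pi_n(U)$ consist of the elements of $\Pi_n$ whose first factor lies in $U$, and let $\Pi_n(U,U')$ consist of those whose last factor lies in $U'$ as well. Writing $p^\perp\subset V$ for the linear forms that vanish at $p$, we set
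\[
d_n(p)=\dim\Pi_n(\kk p)=\dim\,(A/p^\perp A)_n .
\]
Since $\Pi_n(\kk p)=p\otimes\Pi_{n-1}(p^+)$, we also have $d_n(p)=\dim\Pi_{n-1}(p^+)$.

\begin{rmk}\label{growth}
The polynomial growth of $A$ has the following two consequences.

(i) If $U'U=0$ in $\Lambda$, then $\dim\Pi_n(U,U')\le1$. Indeed, $\Pi_n(U,U')^{\otimes k}\subset\Pi_{nk}$ for all $k$.

(ii) There is no nonempty set $G$ of points such that every $g\in G$ starts two paths $g,q,g'$ and $g,q',g''$ with $q\ne q'$ and $g',g''\in G$. Otherwise we would have $d_{n+2}(g)\ge d_n(g')+d_n(g'')$, and so $d_{2k+1}(g)\ge2^k$ for all $k$.
\end{rmk}

Suppose that $b(p)=1$. A basis of $p^\perp$, its linear syzygies, and their linear syzygies form a complex
\[
F(p):\qquad A(-3)\longrightarrow A(-2)^{2+f(p)}\longrightarrow A(-1)^3\longrightarrow A;
\]
the ranks are verified in the next proof. Let $h(p)\le\infty$ be the least degree in which $F(p)$ fails to be exact at $A(-2)^{2+f(p)}$.

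\begin{lemma}\label{syz}
Let $p=p_0,\ldots,p_m$ be a path with $b(p)=1$.
\begin{enumerate}
\item[(a)] If $b(p_j)=1$ for all $j$, then $h(p)>m+3$, and
\[
d_n(p)\ge1+(f(p)-1)\,a_{n-2}\qquad\text{for }2\le n\le m+3.
\]
\item[(b)] If $b(p_j)=1$ for $j<m$, if $f(p_j)=1$ for $j>0$, and if $p_m$ is a merge, then $h(p)\le m+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the module with basis $e_0,\ldots,e_{m+1}$, where $e_j$ has degree $j$ and $e_jx=p_j(x)e_{j+1}$ for $x\in V$ and $j\le m$. The space $\Tor^A_i(P,\kk)_n$ is the homology of the Koszul complex at $P_{n-i}\otimes W_i$. The differential $P_j\otimes W_i\to P_{j+1}\otimes W_{i-1}$ is dual to $p_j\,\cdot:\Lambda_{i-1}\to\Lambda_i$. By Lemma~\ref{edge}, we obtain $\dim\Tor_2(P,\kk)_2=2+f(p)$, $\dim\Tor_3(P,\kk)_3=b(p)$, and
\begin{align*}
\dim\Tor_2(P,\kk)_n&=f(p_{n-2})+b(p_{n-3})-2 &&(3\le n\le m+2),\\
\dim\Tor_3(P,\kk)_n&=b(p_{n-3})-1 &&(4\le n\le m+3).
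\end{align*}
Let $G_\bullet$ be the minimal free resolution of $P$. The generators of $G_i$ of degree $i$, for $i\le3$, generate the subcomplex $F(p)$, which therefore has the stated ranks.

In case (a), the only generator of $G_3$ of degree at most $m+3$ is the one of degree three. Hence $h(p)>m+3$. It follows that, for $n\le m+3$,
\[
\dim\,(p^\perp A)_n\le3a_{n-1}-(2+f(p))a_{n-2}+a_{n-3}.
\]
Since $a_n-3a_{n-1}+3a_{n-2}-a_{n-3}=1$, this is the required estimate.

In case (b), $G_2$ has no generators in degrees $3,\ldots,m+2$, whereas $G_3$ has a generator in degree $m+3\ge4$. By minimality, the image of that generator lies in $A(-2)^{2+f(p)}$, and it is a cycle that does not come from $A(-3)$.
\end{proof}

\section{Points that are Both Forks and Merges}\label{Sec2}

In this section, we prove that no point is both a fork and a merge (Proposition~\ref{both}). We first show, by the usual dimension count for a variety of modules, that such a point would move in a large family.

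\begin{lemma}\label{family}
Suppose that $p$ is both a fork and a merge. The set of points $p'$ with $f(p')=f(p)$ and $b(p')=b(p)$ has dimension at least two. It has dimension at least three if $f(p)=3$ or $b(p)=3$.
\end{lemma}
\begin{proof}
Let $s=4-f(p)$ and $t=4-b(p)$, so that $s,t\in\{1,2\}$. The $\Lambda$-module $p\Lambda$ has homogeneous components of dimensions $1,s,t,1$. A graded $\Lambda$-module structure on $\kk\oplus\kk^s\oplus\kk^t\oplus\kk$ is a triple $(\alpha,\beta,\gamma)$ of matrices over $V$, of sizes $1\times s$, $s\times t$ and $t\times1$, such that $\alpha\beta=0$ and $\beta\gamma=0$ over $A$. These triples form the zero locus $X$ of the map
\[
(\alpha,\beta,\gamma)\longmapsto(\alpha\beta,\beta\gamma)\in A_2^{\,t}\oplus A_2^{\,s}
\]
on an affine space of dimension $4(s+st+t)$. By associativity, the value of this map lies in the kernel of
\[
\partial:A_2^{\,t}\oplus A_2^{\,s}\longrightarrow A_3,\qquad(u,v)\longmapsto u\gamma-\alpha v.
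\]

We claim that $\partial$ has rank at least $19$ at a triple that represents $p\Lambda$. Let $\nu$ be the graded automorphism of $\Lambda$ such that $uv=\nu(v)u$ whenever $\deg u+\deg v=4$, and put $\tilde p=\nu^{-1}(p)$. The entries of $\alpha$ span the annihilator of $p^+$. The entries of $\gamma$ span the annihilator of
\[
\{c\in\Lambda_1:p\Lambda_2c=0\}=\{c\in\Lambda_1:\nu(c)p=0\}=\tilde p^{\,-}.
\]
So the cokernel of $\partial$ is dual to $\Theta=\Pi_3(p^+,\tilde p^{\,-})$. For every $k$, the space $\Pi_{4k}$ contains the tensor product of the $k$ spaces $\nu^{-i}(p\otimes\Theta)$, where $0\le i<k$. Polynomial growth gives $\dim\Theta\le1$, which proves the claim.

Near the given triple, $X$ is therefore the zero locus of a section of a vector bundle of rank $10(s+t)-19$. Hence its local dimension is at least $4st-6(s+t)+19$. Every nearby module is generated by its first component and has its last component as socle, since these are open conditions. Such a module is isomorphic to $p'\Lambda$, where the point $p'$ is determined by
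\[
p'c_1c_2c_3=\alpha(c_1)\beta(c_2)\gamma(c_3)\qquad(c_i\in\Lambda_1).
\]
Thus $f(p')=f(p)$ and $b(p')=b(p)$. The triples that yield a given point $p'$ differ by a change of basis, so they form a set of dimension at most $s^2+t^2+1$. It follows that the points $p'$ form a set of dimension at least
\[
4st-6(s+t)+18-s^2-t^2 .
\]
This number is $2$ if $s=t=2$, is $3$ if $\{s,t\}=\{1,2\}$, and is $8$ if $s=t=1$.
\end{proof}

\begin{prop}\label{both}
No point is both a fork and a merge.
\end{prop}
\begin{proof}
The set of forks is closed, and it is not all of $\PP^3$ by Remark~\ref{growth}(ii). So, by Lemma~\ref{family}, a point that is both a fork and a merge has $f=b=2$. Suppose that one exists. By Lemma~\ref{family} again, there is an irreducible closed surface $S\subset\PP^3$ of such points. The pairs $(q,p)$ with $p\in S$ and $qp=0$ form a $\PP^1$-bundle over $S$. Let $S'$ be the image of this threefold under $(q,p)\mapsto q$.

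If $S'=\PP^3$, then every point has a successor in $S$. Since every point of $S$ is a fork, the set $G=S$ contradicts Remark~\ref{growth}(ii).

If $S'$ is a surface, then each of its points has infinitely many successors in $S$. Each point of $S$ has a line of successors, and that line meets $S'$. So $G=S'$ contradicts Remark~\ref{growth}(ii).

If $\dim S'\le1$, then each point of $S'$ has a two-dimensional set of successors, and so has $f\ge3$. However, $S'$ contains a line, which meets $S$, and $f=2$ on $S$.
\end{proof}

\section{Bridges of Length at Most Three}\label{Sec3}

In this section, we show that a fork with one predecessor either is its own successor or starts a short bridge (Lemma~\ref{fork}). We then prove that short bridges do not exist (Proposition~\ref{bridge}).

\begin{lemma}\label{fork}
Let $p$ be a fork with $b(p)=1$. Then $f(p)=2$, and the following hold.
\begin{enumerate}
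\item[(a)] If $p^2=0$, then $h(p)=\infty$ and $\dim\,(p^\perp A)_n\le n^2+2n$ for all $n\ge2$.
\item[(b)] If $p^2\ne0$, then $p$ starts a bridge of length at most three.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p^2=0$, we apply Lemma~\ref{syz}(a) to the paths $p,\ldots,p$. This yields $h(p)=\infty$ and $a_n\ge d_n(p)\ge1+(f(p)-1)a_{n-2}$ for all $n\ge2$. Hence $f(p)=2$, and (a) follows from $a_n-a_{n-2}=(n+1)^2$.

Suppose that $p^2\ne0$. Then $p\notin p^+$, so $\Pi_{n-1}(\kk p)\cap\Pi_{n-1}(p^+)=0$. Therefore
\begin{equation}\label{sum}
d_{n-1}(p)+d_n(p)\le a_{n-1}.
\end{equation}
We have $d_2(p)=f(p)$, and $d_3(p)\ge4f(p)-3$ by Lemma~\ref{syz}(a) with $m=0$. So \eqref{sum} gives $5f(p)-3\le10$, whence $f(p)=2$. If $p$ starts no bridge of length at most three, then Lemma~\ref{edge} allows us to build a path $p=p_0,p_1,p_2,p_3$ with $b(p_j)=1$ for all $j$. Lemma~\ref{syz}(a) then gives $d_5(p)\ge21$ and $d_6(p)\ge36$. Since $a_5=56$, this contradicts \eqref{sum}.
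\end{proof}

\begin{prop}\label{bridge}
There is no bridge of length at most three.
\end{prop}
\begin{proof}
Suppose otherwise, and let $m\le3$ be the least length of a bridge. By Proposition~\ref{both}, $m\ge1$. Let $p_0,\ldots,p_m$ be any bridge of length $m$. By minimality, $p_0$ is its only fork and $p_m$ is its only merge. Lemma~\ref{edge} then gives
\begin{equation}\label{inner}
b(p_j)=1\quad(j<m),\qquad f(p_j)=1\quad(j>0).
\end{equation}
By Lemma~\ref{fork} and its mirror image, $f(p_0)=b(p_m)=2$.

By Lemma~\ref{syz}(b), $h(p_0)\le m+3$. So, by Lemma~\ref{syz}(a), every path of length $m$ that starts at $p_0$ contains a merge. By minimality, this merge is the last point of the path. A shorter path that starts at $p_0$ contains no merge, so it can be extended by Lemma~\ref{edge}. Together with the mirror image, this proves the following.
\begin{enumerate}
\item[$(*)$] Every path of length at most $m$ that starts at $p_0$, or that ends at $p_m$, is part of a bridge of length $m$ with the same first, respectively last, point.
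\end{enumerate}

Suppose that $m=1$, and let $U=p_0^+$. By $(*)$ and \eqref{inner}, every point $q\in U$ is a merge with $f(q)=1$ and $b(q)=2$. By Lemma~\ref{edge}, $q\Lambda_1$ equals the three-dimensional kernel of $p_0\,\cdot:\Lambda_2\to\Lambda_3$. Hence $q\Lambda_2$ does not depend on $q$, and neither does its annihilator $U'=q^-$. Thus $U$ and $U'$ are two-dimensional, $U'U=0$ and $\dim U\Lambda_1=3$. The mirror image of Lemma~\ref{edge} gives $\dim\Lambda_1U'\le3$. Now
\[
\Pi_2(U)=\ker(U\otimes\Lambda_1\to U\Lambda_1)
\]
has dimension five, and so
\[
\Pi_3(U,U')=\ker\bigl(\Pi_2(U)\otimes U'\to U\otimes\Lambda_1U'\bigr)
\]
has dimension at least $10-6=4$. This contradicts Remark~\ref{growth}(i).

Suppose instead that $m\in\{2,3\}$, and let $r=p_m$. By $(*)$ and \eqref{inner}, every point $q\in r^-$ has $b(q)=1$. So right multiplication by $q$ maps $\Lambda_1$ onto the three-dimensional kernel $T$ of $\cdot\,r:\Lambda_2\to\Lambda_3$. On the line $\PP(r^-)$, we obtain an exact sequence
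\[
0\longrightarrow\OO(-3)\longrightarrow\Lambda_1\otimes\OO\longrightarrow T\otimes\OO(1)\longrightarrow0.
\]
Dualizing it shows that $V\to H^0(\OO(3))$ is bijective. Hence the predecessors of the points of $r^-$ form a twisted cubic curve $C$.

If $m=2$, then every point $p\in C$ starts a bridge of length two, so $d_4(p)\ge11$ by \eqref{inner} and Lemma~\ref{syz}(a). Choosing four linearly independent points of $C$ gives $44\le a_4=35$, which is false.

If $m=3$, then every point of $C$ has a predecessor $p$ that starts a bridge of length three, and $d_5(p)\ge21$ by \eqref{inner} and Lemma~\ref{syz}(a). The successors of $p$ form a line, which contains only finitely many points of $C$. So there are three distinct such forks $q_1,q_2,q_3$. For $i\ne j$, we have $q_i^+\cap q_j^+=0$, since there is no bridge of length one. We claim that the sum of the spaces $\Pi_5(\kk q_i)$ is direct. Suppose that $\sum q_i\otimes\tau_i=0$ with $\tau_i\in\Pi_4(q_i^+)$. Apply to the first factor a linear form that vanishes at $q_3$ but not at $q_1$ or $q_2$. This shows that $\tau_1$ and $\tau_2$ are nonzero multiples of each other, so both vanish, and then $\tau_3=0$. Hence $63\le a_5=56$, which is false.
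\end{proof}

\section{Quantum $\PP^3$s with a Single Fork}\label{Sec4}

In this section, we eliminate the one kind of fork that remains (Proposition~\ref{nofork}) and deduce our first main result (Theorem~\ref{main}).

\begin{lemma}\label{single}
There is at most one fork. If $p$ is a fork, then $p^2=0$ and $b(p)=1$, and no path that starts at $p$ contains a merge.
\end{lemma}
\begin{proof}
By Lemma~\ref{fork} and Proposition~\ref{bridge}, a fork $p$ with $b(p)=1$ satisfies $p^2=0$ and $d_n(p)\ge a_n-n^2-2n$. Two such forks $p\ne p'$ would satisfy $d_n(p)+d_n(p')\le a_n$, which fails for large $n$. So there is at most one. By Proposition~\ref{both}, any other fork has $b=0$. By Lemma~\ref{edge}, its infinitely many successors would all be forks, and they would all have $b=1$. Hence there is no other fork.

Finally, a shortest path from $p$ to a merge would contain no further fork and no earlier merge. By Lemma~\ref{edge}, it would satisfy the hypotheses of Lemma~\ref{syz}(b). This is impossible, as $h(p)=\infty$.
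\end{proof}

\begin{prop}\label{nofork}
There are no forks and no merges.
\end{prop}
\begin{proof}
By symmetry, it suffices to show that there is no fork. Suppose that $p$ is one. We distinguish two cases.

\smallskip
\emph{Case 1: there is no merge.} Suppose that $qq'=0$. Then $f(q')\ge1$ by Lemma~\ref{edge}. Also $b(q)=1$: this follows from Lemma~\ref{edge} if $q'\ne p$, and from $q=p$ if $q'=p$. Hence the conditions $f\ge1$ and $b=1$ define the same closed subset $Z\subset\PP^3$, which we give the reduced structure. Taking the predecessor is a surjective morphism $\pi:Z\to Z$, and it contracts the line $\PP(p^+)$.

Being surjective, $\pi$ permutes the irreducible components of $Z$. So some power $\pi^k$ maps a component $Y\supset\PP(p^+)$ onto itself. Pullback by $\pi^k$ is injective, hence bijective, on the finite-dimensional space of numerical classes of Cartier $\mathbb Q$-divisors on $Y$. The hyperplane class is therefore a pullback, so it has degree zero on the contracted line. This is absurd.

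\smallskip
\emph{Case 2: there is a merge $r$.} By the mirror images of Lemma~\ref{single} and Lemma~\ref{fork}(a),
\begin{equation}\label{small}
\dim\,(Ar^\perp)_n\le n^2+2n\qquad(n\ge2).
\end{equation}
We contradict this by following the line $\PP^1=\PP(p^+)$ forward.

Define morphisms $g_j:\PP^1\to\PP^3$ as follows. For $j\le0$, let $g_j$ be constant with value $p$, and let $g_1$ be the inclusion. Suppose that $g_1,\ldots,g_j$ are defined and that consecutive values multiply to zero. By Lemma~\ref{single}, all these values have $b=1$. The map $g_j$ is not identically $p$, since $p^-=\kk p$ and $g_1$ is not identically $p$. So the general value of $g_j$ has exactly one successor, and this defines $g_{j+1}$.

Let $L_j=g_j^*\OO(1)$ and $\delta_j=\deg L_j$. For $j\ge1$, left multiplication by $g_{j+1},g_j,g_{j-1},g_{j-2}$ gives a complex
\[
0\to L_{j+1}^{-1}\to\Lambda_1\otimes\OO\to\Lambda_2\otimes L_j\to\Lambda_3\otimes L_jL_{j-1}\to\Lambda_4\otimes L_jL_{j-1}L_{j-2}\to0.
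\]
Since $b=1$ throughout, its only homology is a torsion sheaf at the $\Lambda_2$ term, supported where $g_j$ takes the value $p$. Let $\phi_j$ be the length of this sheaf. Then $\phi_1\ge1$, because $p\in p^+$. Taking degrees gives
\[
\delta_{j+1}-3\delta_j+3\delta_{j-1}-\delta_{j-2}=-\phi_j.
\]
So the second differences $s_j=\delta_{j+1}-2\delta_j+\delta_{j-1}$ are non-increasing, with $s_0=1$ and $s_1\le0$. None of them is negative, because $\delta_j\ge0$ for all $j$. Hence $s_j=0$ and $\delta_j=j$ for all $j\ge1$.

We claim that, for $m\ge2$, evaluation along $(g_2,\ldots,g_m)$ gives a surjection
\begin{equation}\label{onto}
A_{m-1}\longrightarrow H^0(L_2\cdots L_m).
\end{equation}
Taking the predecessor is a morphism on the image of $g_2$, and its composite with $g_2$ is $g_1$. So $g_2$ embeds $\PP^1$ as a conic, which settles the case $m=2$. For $m\ge3$, consider the complex
\[
R\otimes L_2\cdots L_{m-2}\longrightarrow V\otimes L_2\cdots L_{m-1}\longrightarrow L_2\cdots L_m\longrightarrow0,
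\]
where an empty product is $\OO$. It is exact on the right and generically exact in the middle, and its first term has vanishing $H^1$. So the kernel of the second map has vanishing $H^1$, and the second map is surjective on sections. The claim follows by induction. The target of \eqref{onto} has dimension $m(m+1)/2$.

Now fix $n$, and choose $w,x\in V$ with $w(p)\ne0$, $x(p)=0$ and $x|_{p^+}\ne0$. For $0\le i<n$, consider the family of paths
\[
\gamma_i=(p,\ldots,p,g_1,\ldots,g_{n-i}),
\]
in which $p$ occurs $i$ times. The subspace $w^ixA_{n-i-1}$ of $A_n$ vanishes on $\gamma_{i'}$ for $i'>i$. By \eqref{onto}, its restriction to $\gamma_i$ has dimension $m(m+1)/2$, where $m=n-i$. So the subspace $N\subset A_n$ of elements that vanish on every $\gamma_i$ has codimension at least
\[
\sum_{m=1}^n\frac{m(m+1)}2=\binom{n+2}3 .
\]
The maps $g_1,\ldots,g_{n+1}$ are not constant, so some $y\in r^\perp$ vanishes identically on none of them. If $u\in A_n$ and $uy=0$, then evaluating $uy$ on $(\gamma_i,g_{n-i+1})$ shows that $u\in N$. Hence $\dim A_ny\ge\binom{n+2}3$. For large $n$, this contradicts \eqref{small}.
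\end{proof}

Let $\Gamma\subset\PP^3\times\PP^3$ be the zero scheme of $R$.

\begin{thm}\label{main}
For every quantum $\PP^3$, the scheme $\Gamma$ is the graph of an automorphism $\sigma$ of a closed subscheme $E\subset\PP^3$. Let $\LL_j=(\sigma^j)^*\OO_E(1)$, and define $\NN_n$ for $n\in\mathbb Z$ by $\NN_0=\OO_E$ and $\NN_{n+1}=\NN_n\otimes\LL_n$. Then, for all $n$, the Koszul complex
\begin{equation}\label{koszul}
0\to W_4\otimes\NN_{n-4}\to W_3\otimes\NN_{n-3}\to R\otimes\NN_{n-2}\to V\otimes\NN_{n-1}\to\NN_n\to0
\end{equation}
is an exact sequence of vector bundles on $E$.
\end{thm}
\begin{proof}
The fibres of the two projections $\Gamma\to\PP^3$ are the linear spaces $\PP(p^\pm)$. By Proposition~\ref{nofork}, each is empty or a reduced point. So both projections are closed immersions.

At each point $(p,q)$ of $\Gamma$, Lemma~\ref{edge} and Proposition~\ref{nofork} give $b(p)=f(q)=1$. Hence the complex
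\[
\Lambda_1\otimes\OO_\Gamma\xrightarrow{\ q\ }\Lambda_2\otimes\OO_\Gamma(0,1)\xrightarrow{\ p\ }\Lambda_3\otimes\OO_\Gamma(1,1)
\]
is exact in the middle on every fibre, and both maps have rank three there. It is therefore locally split, and the kernel of the first map is a line subbundle. This subbundle defines a morphism $q':\Gamma\to\PP^3$ with $qq'=0$. So the second projection factors, as a morphism of schemes, through the image of the first. By the mirror image, the two images are the same subscheme $E$, and $\Gamma$ is the graph of an automorphism of $E$.

Each fibre of \eqref{koszul} is dual to a complex $\Lambda_0\to\cdots\to\Lambda_4$ given by multiplication by four consecutive points of a $\sigma$-orbit. By Lemma~\ref{edge}, these maps have ranks $1,3,3,1$, so every fibre is exact.
\end{proof}

\begin{cor}\label{points}
The scheme $E$ is nonempty, and it has length $20$ if it is finite. Its points parametrize the point modules of $A$, and each point module $P$ has a resolution
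\[
0\to A(-3)\to A(-2)^3\to A(-1)^3\to A\to P\to0.
\]
\end{cor}
\begin{proof}
The first assertion is Van den Bergh's count (see \cite{VVW}): $\Gamma$ is cut out by six divisors of bidegree $(1,1)$, whose intersection number is $\binom63=20$. Point modules correspond to infinite paths, and these are the sequences $p,\sigma(p),\sigma^2(p),\ldots$ with $p\in E$. By \eqref{koszul}, $\Tor_i(P,\kk)_n=0$ for $n\ge4$. In lower degrees, the Koszul complex of $P$ is a truncation of a fibre of \eqref{koszul}, which gives the stated Betti numbers.
\end{proof}

\begin{rmk}
The Gorenstein condition cannot be dropped from Theorem~\ref{main}. The algebras of D.~Rogalski and S.~J.~Sierra in \cite{RS} include Koszul domains of global dimension four with Hilbert series $(1-t)^{-4}$. Their relations vanish on the graph of a birational map of a quadric surface that has base points.
\end{rmk}

\section{Relations of Rank One}\label{Sec5}

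In this section, we prove that $R$ contains no tensor of rank one (Theorem~\ref{rankone}). The method is to compare the sheaves $\LL_1$ and $\LL_{-1}$ on a plane section of $E$, so we first compare their degrees.

\begin{lemma}\label{degree}
For every integral curve $D\subset E$, the degree of $\LL_j$ on $D$ is independent of $j$.
\end{lemma}
\begin{proof}
By \eqref{koszul}, the Chern character of $\NN_n$, pulled back to any smooth projective variety, has vanishing fourth difference in $n$. In particular, the degree of $\LL_j$ on $D$ is a polynomial in $j$. If $D$ is an irreducible component of $E$, this degree is also periodic in $j$, so it is constant. If $E=\PP^3$, then $\sigma$ is linear and there is nothing to prove.

Otherwise, $D$ lies in a two-dimensional component $Y$ of $E$. On a resolution of $Y$, the numerical class of $\LL_j$ has the form $l_0+jl_1+j^2l_2$, with $l_0^2>0$. Its square is the degree of $\sigma^j(Y)$, which is periodic in $j$ and hence constant. Thus
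\[
l_0l_1=l_1l_2=l_2^2=0,\qquad l_1^2=-2\,l_0l_2 .
\]
It follows that the coefficient of $n^4$ in $c_1(\NN_n)^2$ is
\[
\tfrac14\,l_1^2+\tfrac23\,l_0l_2=\tfrac16\,l_0l_2 .
\]
This coefficient vanishes, so $l_0l_2=l_1^2=0$. By the Hodge index theorem, $l_1$ and $l_2$ are numerically trivial.
\end{proof}

\begin{thm}\label{rankone}
In every quantum $\PP^3$, the product of two nonzero elements of degree one is nonzero.
\end{thm}
\begin{proof}
Suppose that $0\ne x\otimes y\in R$. It suffices to find $z\ne0$ with $y\otimes z\in R$. Indeed, repeating this step produces a nonzero element $x\otimes y\otimes z\otimes z'\otimes z''$ of $W_5=0$.

Let $H\subset\PP^3$ be the plane $y=0$, and let $Z=E\cap H$ as a scheme. Evaluating the first, respectively second, tensor factor of a relation gives two maps
\[
\theta^+,\ \theta^-:R\otimes\OO_H\longrightarrow V\otimes\OO_H(1).
\]
Their kernels $\KK^\pm$ are reflexive, hence locally free, and
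\[
H^0(\KK^+)=R\cap(y\otimes V),\qquad H^0(\KK^-)=R\cap(V\otimes y)\ne0.
\]
We must show that $H^0(\KK^+)\ne0$. By Theorem~\ref{main}, the cokernel of $\theta^\pm$ is $\LL_{\pm1}|_Z(1)$.

Suppose that $Z=H$. Then $\LL_j|_H\cong\OO_H(1)$ for all $j$, by Lemma~\ref{degree}. By \eqref{koszul} and its mirror image, each of $\KK^\pm$ is the cokernel of an injection $\OO_H(-2)\to\OO_H(-1)^4$. Thus $H^0(\KK^-)=0$, which is false.

So $\dim Z\le1$, and $\KK^\pm$ have rank two. By Lemma~\ref{degree} and the Riemann--Roch theorem on $Z$, the two cokernels have the same Hilbert polynomial. Hence $\KK^+$ and $\KK^-$ have the same Chern classes. The constant section $x\otimes y$ spans a direct summand of $\KK^-$, so $\KK^-\cong\OO\oplus\OO(-e)$ for some $e\ge0$. Therefore
\[
c_1(\KK^+)=-e,\qquad c_2(\KK^+)=0,\qquad\chi(\KK^+)=1+\tfrac12(e-1)(e-2)\ge1.
\]
Let $j$ be the least integer with $H^0(\KK^+(j))\ne0$, and suppose that $j>0$. A nonzero section of $\KK^+(j)$ has finitely many zeros, so $0\le c_2(\KK^+(j))=j(j-e)$. Hence $j\ge e$. By Serre duality, $H^2(\KK^+)$ is dual to $H^0(\KK^+(e-3))=0$. It follows that $\chi(\KK^+)\le0$, a contradiction. So $H^0(\KK^+)\ne0$.
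\end{proof}

We close with a case in which the geometry yields the noetherian property directly, as it does in global dimension three.

\begin{cor}\label{surface}
If $\dim E\ge2$, then $A$ is a noetherian domain.
\end{cor}
\begin{proof}
If $E=\PP^3$, then $\sigma$ is linear and $A$ is a twist of the polynomial ring. Otherwise, let $Y$ be the largest subscheme of $E$ of pure dimension two. It is stable under $\sigma$, and it is a hypersurface of some degree $d$.

By Lemma~\ref{degree}, the sheaf $\LL_j|_Y(-1)$ is numerically trivial. Some power of a numerically trivial line bundle is algebraically trivial (see \cite{K}), and $H^1(\OO_Y)=0$. So this sheaf has finite order. By \cite{D}, the punctured spectrum of a three-dimensional local hypersurface has torsion-free Picard group. Applying this to the cone over $Y$ gives $\LL_j|_Y\cong\OO_Y(1)$ for all $j$. Hence $B=\bigoplus_nH^0(Y,\NN_n)$ is a twist, by an automorphism, of the homogeneous coordinate ring of $Y$. In particular, $B$ is noetherian and the natural map $A\to B$ is surjective. Let $I$ be its kernel.

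The restriction of \eqref{koszul} to $Y$ is exact, and its terms have vanishing $H^1$. In the hypercohomology spectral sequence, the homology of the row of $H^0$s at $W_i$ is therefore isomorphic to that of the row of $H^2$s at $W_{i+3}$. The former is $\Tor_i^A(B,\kk)_n$, and the latter vanishes for $i\ge2$. So $I$ is a free right module. Its Hilbert series is $t^d(1-t)^{-4}$, whence $I=uA$ for some $u\in A_d$. By the mirror image, $I=Au$, so $u$ is normal.

A connected graded algebra is noetherian if its quotient by a homogeneous normal element of positive degree is noetherian \cite[Lemma 8.2]{ATV1}. A noetherian regular algebra whose global dimension and Gelfand--Kirillov dimension both equal four is a domain \cite[Theorem 3.9]{ATV2}. The result follows.
\end{proof}

\begin{ques}
Do Theorems~\ref{main} and~\ref{rankone} have analogues for fat points and for elements of higher degree? In particular, can the same method show that every quantum $\PP^3$ is a domain?
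\end{ques}

\begin{thebibliography}{99}

\bibitem{AS}
{\sc M.~Artin and W.~Schelter}, Graded Algebras of Global Dimension 3, {\it Adv.\ Math.} {\bf 66} (1987), 171--216.

\bibitem{ATV1}
{\sc M.~Artin, J.~Tate and M.~Van den Bergh}, Some Algebras Associated to Automorphisms of Elliptic Curves, {\it The Grothendieck Festschrift} {\bf 1}, Birkh\"auser (1990), 33--85.

\bibitem{ATV2}
{\sc M.~Artin, J.~Tate and M.~Van den Bergh}, Modules over Regular Algebras of Dimension 3, {\it Invent.\ Math.} {\bf 106} (1991), 335--388.

\bibitem{D}
{\sc H.~Dao}, Picard Groups of Punctured Spectra of Dimension Three Local Hypersurfaces are Torsion-free, {\it Compos.\ Math.} {\bf 148} (2012), 145--152.

\bibitem{GS}
{\sc E.~S.~Golod and I.~R.~Shafarevich}, On the Class Field Tower, {\it Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.} {\bf 28} (1964), 261--272.

\bibitem{I}
{\sc C.~Ingalls}, A Classification of Four-dimensional Koszul Artin--Schelter Regular Algebras whose Nakayama Automorphism has Distinct Eigenvalues, arXiv:2612.06596.

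\bibitem{K}
{\sc S.~L.~Kleiman}, The Picard Scheme, in {\it Fundamental Algebraic Geometry}, Math.\ Surveys Monogr.\ {\bf 123}, Amer.\ Math.\ Soc.\ (2005), 235--321.

\bibitem{NVZ}
{\sc M.~Nafari, M.~Vancliff and J.~Zhang}, Classifying Quadratic Quantum $\PP^2$s by using Graded Skew Clifford Algebras, {\it J.~Algebra} {\bf 346} (2011), 152--164.

\bibitem{R}
{\sc D.~Rogalski}, Artin--Schelter Regular Algebras, arXiv:2307.03174.

\bibitem{RS}
{\sc D.~Rogalski and S.~J.~Sierra}, Some Projective Surfaces of GK-dimension 4, {\it Compos.\ Math.} {\bf 148} (2012), 1195--1237.

\bibitem{SV}
{\sc B.~Shelton and M.~Vancliff}, Embedding a Quantum Rank Three Quadric in a Quantum $\PP^3$, {\it Comm.\ Algebra} {\bf 27} (1999), 2877--2904.

\bibitem{Sm}
{\sc S.~P.~Smith}, Some Finite Dimensional Algebras Related to Elliptic Curves, {\it CMS Conf.\ Proc.} {\bf 19} (1996), 315--348.

\bibitem{U}
{\sc V.~A.~Ufnarovskii}, A Growth Criterion for Graphs and Algebras Defined by Words, {\it Math.\ Notes} {\bf 31} (1982), 238--241.

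\bibitem{VVW}
{\sc M.~Vancliff, K.~Van Rompay and L.~Willaert}, Some Quantum $\PP^3$s with Finitely Many Points, {\it Comm.\ Algebra} {\bf 26} (1998), 1193--1208.

\end{thebibliography}
\end{document}
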